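# The cut LP for tree augmentation has integrality gap at most 8/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortsarz and Nutov gave an algorithm for unweighted tree augmentation with ratio 7/4 relative to a strengthened linear program. For the standard cut LP, the best previous bound on the integrality gap is 28/15, due to Nutov, and the known lower bound is 3/2. We prove that the cut LP itself has integrality gap at most 8/5. For every fixed ε > 0, we also give a deterministic polynomial-time algorithm with ratio 8/5 + ε relative to this LP.

## 1. Introduction

An instance of the Tree Augmentation Problem (TAP) consists of a tree $T$ with edge set $E$ and a set $L$ of *links*. We identify a link with the edge set of the nonempty path in $T$ between its endpoints. A *cover* is a set of links whose union is $E$; equivalently, adding these links makes $T$ 2-edge-connected. We assume that a cover exists and write $\tau$ for the minimum size of a cover.

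The *cut LP* is

$$\lambda=\min\Big\{\sum_{\ell\in L}x_\ell \;:\; x\ge 0,\quad x(e):=\sum_{\ell\ni e}x_\ell\ge 1\ \text{ for all } e\in E\Big\}.$$

### Previous results

Kortsarz and Nutov [KN] proved ratio 7/4 relative to an LP that adds leaf-degree, odd-set and twin-link constraints to the cut LP. Nutov [N] proved the same bound for another strengthening, the 3-Bunch LP. He also proved $\tau\le\frac{28}{15}\lambda$, which to my knowledge is still the best bound for the cut LP. Cheriyan, Karloff, Khandekar and Könemann [CKKK] showed that its gap is at least 3/2. When all links join two leaves, Maduel and Nutov [MN] proved $\tau\le\frac53\lambda$.

Better ratios are known relative to the integer optimum or to much larger relaxations. They include 3/2 [KN2], 3/2 + ε [CG, FGKS] and 1.393 [CTZ]. A preprint of Kortsarz [K] announces 4/3, and [CDKS] obtains 1.49 for the weighted problem. None of these results bounds the gap of the cut LP or of the LP in [KN].

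### New results

Define
$$\beta(0)=0,\qquad \beta(2)=\tfrac32,\qquad \beta(k)=\frac{5k+3}{8}\quad\text{for } k=1 \text{ and } k\ge3 .$$
This function is increasing.

**Theorem 1.** Every TAP instance satisfies $\lambda\ge\beta(\tau)$. In particular, $\tau\le\frac85\lambda$.

**Theorem 2.** For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm finds a cover of size at most $(\frac85+\varepsilon)\lambda$.

Both guarantees carry over to every relaxation that contains the cut constraints. Thus Theorem 2 improves the main theorem of [KN] in two ways: the ratio is smaller and the LP is weaker.

| Relaxation | Previous bound on the gap | This paper |
|---|---|---|
| Cut LP | 28/15 ≈ 1.867 [N] | 1.6 |
| Kortsarz–Nutov LP | 1.75 [KN] | 1.6 |
| 3-Bunch LP | 1.75 [N] | 1.6 |
| Cut LP, leaf-to-leaf links | 5/3 ≈ 1.667 [MN] | 1.6 |

These are guarantees relative to the LP value. We do not improve the best ratio relative to the integer optimum, and we do not match the lower bound 3/2.

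### Method

The additive constant in $\beta$ lets us split a minimal counterexample at a tight edge, unless one side of that edge is tiny. We may therefore assume that tight edges occur only next to the leaves. An extreme point then has few nonzero coordinates. A count shows that either a local reduction applies, or the support is so rigid that it can be rounded within a factor 4/3.

The count follows the style of Jain [J]. Stems and closure under subpaths are standard in the TAP literature; see [KN, KN2]. The use of instances in which every edge is critical is inspired by Gallai's lemma in matching theory. The algorithm uses Adjiashvili's idea [A] of splitting at an edge with large LP weight on both sides.

## 2. Preliminaries

Adding all nonempty subpaths of links to $L$ changes neither $\tau$ nor $\lambda$. We always assume this has been done. A *leaf edge* is an edge incident with a vertex of degree one. A link contains at most two leaf edges, so a tree with $n$ leaf edges has

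$$\lambda\ge n/2. \tag{1}$$

Let $x$ be feasible for the cut LP. An edge $e$ is *tight* if $x(e)=1$. A *support link* is a link with $x_\ell>0$. For $A\subseteq E$, let $x[A]$ be the total weight of the links contained in $A$.

For $Z\subseteq E$, the *restriction to $Z$* is obtained by contracting all edges outside $Z$. Each link $\ell$ becomes $\ell\cap Z$, and empty links are discarded. We write $\tau(Z)$ and $\lambda(Z)$ for the two optima of the restriction. Thus $\tau(Z)$ is the least number of links needed to cover $Z$, and $\lambda(Z)$ is at most the $x$-weight of the links meeting $Z$.

The *sides* of an edge $e$ are the edge sets $A,A'$ of the two components of $T-e$. If $x$ is optimal and $e$ is tight, then

$$\lambda=x[A]+x[A']+1,\qquad \lambda(A+e)\le x[A]+1. \tag{2}$$

A *reduction of cost $j$* is an instance $I'$ with fewer edges such that:

* $\lambda(I')\le\lambda-\frac58j$, and
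* every cover of $I'$ can be converted in polynomial time into a cover of the original instance with at most $j$ more links.

The basic example is *buying* links. If $x$ is optimal and $j$ links cover a nonempty set $A$ with $x[A]\ge\frac58j$, then the restriction to $E\setminus A$ is a reduction of cost $j$.

The next lemma is due to Cheriyan, Jordán and Ravi [CJR]. We include a proof.

**Lemma 3.** If every edge lies in at least two links of a set $N$, then a cover of size at most $\frac23|N|$ can be found in polynomial time.

*Proof.* Root $T$ and process the links of $N$ in order of nondecreasing depth of their highest vertex. Each link receives two of three colours. An edge *sees* the colours of the processed links containing it.

The current link consists of at most two paths descending from its highest vertex. An earlier link that contains an edge of such a path also contains all higher edges of that path. The colour sets seen along the path are therefore nested. In particular, all edges of the path that see exactly two colours miss the same colour. Give the current link this missing colour for each of its paths, and complete to two colours arbitrarily if necessary.

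Every edge sees two colours after its first link and all three after its second. So each colour class is a cover, and the three classes have total size $2|N|$. ∎

## 3. Extreme points whose tight edges are next to the leaves

A *stem* is a triple $(e;a,b)$ consisting of the three edges at a vertex of degree three, where $a,b$ are leaf edges and $\{a,b\}$ is a link. We call $e$ its *top edge* and $a,b$ its *twins*. The stem is *tight* if $e$ is tight. In a tree with at least six edges, distinct stems are edge-disjoint.

We need one reduction besides buying. It buys a link between two stems and forms a new stem from the two remaining twins.

**Lemma 4 (merging stems).** Let $x$ be optimal, and let $(e;a,b)$ and $(e';a',b')$ be edge-disjoint stems. Suppose that:

* $x(a)=x(a')=1$;
* the links $\{a,b\}$ and $\{a',b'\}$ have weights $t,t'\ge\frac12$;
* no support link contains both $a$ and $a'$;
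* some link $\ell$ contains both $b$ and $b'$ and has $x_\ell\ge\frac18$.

Then there is a reduction of cost 1.

*Proof.* The path $\ell$ contains $b,e,e',b'$. Contract it to a vertex $v$, so that $a,a'$ become leaf edges at $v$. Add a vertex $w$ and an edge $f=vw$, and reattach $a,a'$ at $w$. The new tree has fewer edges than $T$.

Keep the nonempty image of each support link other than $\ell$, $\{a,b\}$ and $\{a',b'\}$, with its weight. Add $f$ to each such image that contains $a$ or $a'$. These images are paths, since none contains both $a$ and $a'$. Finally, add the links
$$\{a,a'\},\quad\{a,f\},\quad\{a',f\}\qquad\text{with weights}\qquad \tfrac12,\quad t-\tfrac12,\quad t'-\tfrac12 .$$

The weight on $a$ is $(1-t)+\frac12+(t-\frac12)=1$, and likewise on $a'$. The weight on $f$ is $(1-t)+(1-t')+(t-\frac12)+(t'-\frac12)=1$. The other surviving edges keep their weights. So the new solution is feasible, and its value is $\lambda-x_\ell-\frac12\le\lambda-\frac58$.

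Now take a cover of the new instance. We may assume it uses only the links just listed. A link covering $f$ contains $a$ or $a'$, say $a$. If the cover uses $\{a,a'\}$, we can therefore replace that link by $\{a',f\}$. Next replace $\{a,f\}$ by $\{a,b\}$, replace $\{a',f\}$ by $\{a',b'\}$, and replace every other link by its original. Adding $\ell$ gives a cover of $T$. ∎

**Lemma 5.** Suppose that $T$ has at least six edges. Let $x$ be an optimal extreme point of the cut LP in which every tight edge is a leaf edge or the top edge of a stem. Then in polynomial time we can find either a reduction of cost 1 or 2, or a cover of size at most $\frac43\lambda$.

*Proof.* We can test in polynomial time whether buying one or two links gives a reduction, and whether Lemma 4 applies. Assume that all these tests fail. In particular,

$$x_\ell<\tfrac58\quad\text{for every link }\ell, \tag{3}$$

so every edge lies in at least two support links.

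For a tight stem $(e;a,b)$, classify the support links that meet it:

* a *local* link is contained in $\{a,b\}$;
* an *$a$-link* contains $a$ and $e$, and a *$b$-link* contains $b$ and $e$;
* a *weak* link contains $e$ but neither twin.

Let $t,m_a,m_b,p$ be the total weights of the local links, $a$-links, $b$-links and weak links. Then
$$m_a+m_b+p=1,\qquad t+m_a\ge1,\qquad t+m_b\ge1 .$$
These relations imply $t\ge\frac12$. Since buying $\{a,b\}$ fails, $t<\frac58$. Hence

$$\tfrac12\le t<\tfrac58,\qquad m_a,m_b>\tfrac38,\qquad p<\tfrac14. \tag{4}$$

**Step 1: the top edge of a tight stem lies in at least four support links.**

This is clear if there are at least two $a$-links and at least two $b$-links. Otherwise call the stem *lopsided*, and name its twins so that there is exactly one $a$-link, $\ell_a$.

For each $b$-link $\ell$, buying $\ell_a$ and $\ell$ fails. Therefore

$$t+m_a+x_\ell<\tfrac54,\qquad\text{and so}\qquad x_\ell<\tfrac14. \tag{5}$$

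By (4), there are at least two $b$-links. Suppose there are exactly two and there is no weak link. The heavier one has $x_\ell\ge(1-m_a)/2$. Averaging $t\ge\frac12$ and $t\ge1-m_a$ gives $t\ge\frac34-\frac{m_a}2$. Thus $t+m_a+x_\ell\ge\frac54$, contrary to (5). This proves Step 1.

**Step 2: counting the support.**

Call a leaf edge *lone* if it belongs to no tight stem. Let there be $n_0$ lone leaf edges and $k$ tight stems. Call the lone leaf edges and the top edges of tight stems *sites*.

A link containing a lone leaf edge ends at its leaf. A link containing the top edge of a stem ends at one of the three vertices incident with the twins. These vertex sets are disjoint, so a link contains at most two sites.

Let $N$ be the set of support links that are not local to a tight stem. By (3) and Step 1, $2|N|\ge 2n_0+4k$. By (4), there are at least $k$ local links. The support therefore has at least $n_0+3k$ links.

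On the other hand, the support of an extreme point has at most as many links as there are tight edges. By hypothesis there are at most $n_0+3k$ tight edges. So equality holds throughout:

* every leaf edge is tight;
* every lone leaf edge lies in exactly two support links, each of weight greater than $\frac38$ by (3);
* every tight stem has exactly one local link and exactly four support links through its top edge;
* every link of $N$ contains exactly two sites, and $|N|=n_0+2k$.

At a tight stem, $m_a,m_b<1$, so both twins need a local link. The unique local link is thus $\{a,b\}$, and

$$m_a=m_b=1-t. \tag{6}$$

A tight stem that is not lopsided has two $a$-links, two $b$-links and no weak link. A lopsided stem has one $a$-link together with either two $b$-links and one weak link, or three $b$-links and no weak link.

**Step 3: there are no lopsided stems.**

Let $\ell$ be a $b$-link of a lopsided stem $(e;a,b)$. By (5), $x_\ell<\frac14$, so its second site is not a lone leaf edge. That site is the top edge of another tight stem $(e';a',b')$, whose local link has weight $t'\ge\frac12$.

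We claim that either $\ell$ is weak at this second stem or $x_\ell<\frac18$. Suppose it is not weak there, and name the twins so that $b'\in\ell$. A support link containing both $a$ and $a'$ would have to be $\ell_a$. In that case
$$x[\ell_a\cup\ell]\ge t+m_a+t'\ge\tfrac32,$$
and we could buy $\ell_a$ and $\ell$. So no such link exists. Since Lemma 4 does not apply, $x_\ell<\frac18$, as claimed.

It follows that at least two $b$-links of each lopsided stem are weak at other stems. Indeed, suppose at most one is.

* If there are two $b$-links, then $m_b<\frac14+\frac18=\frac38$, contrary to (4).
* If there are three, then $m_b<\frac14+\frac28=\frac12$. But here $p=0$, so (6) gives $m_b=\frac12$.

A link contains only two sites, so distinct lopsided stems contribute distinct links in this way. If there are $D$ lopsided stems, there are thus at least $2D$ weak links. However, only lopsided stems have weak links, and each has at most one. Hence $2D\le D$, so $D=0$.

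**Step 4: rounding.**

Each twin of a tight stem now lies in two links of $N$. Every other edge lies in no local link, so by (3) it also lies in at least two links of $N$. Moreover, $|N|=n_0+2k$ is the number of leaf edges, which is at most $2\lambda$ by (1). Lemma 3 gives a cover of size at most $\frac43\lambda$. ∎

## 4. Proof of Theorem 1

The theorem is immediate for $\tau\le1$. Suppose $\tau=2$. If $T$ has at least three leaf edges, then (1) gives $\lambda\ge\frac32$. Otherwise $T$ is a path whose two end edges lie in no common link, and $\lambda\ge2$.

Suppose the theorem is false, and take a counterexample with the fewest edges. Thus $\tau\ge3$ and $\lambda<\beta(\tau)$.

Among the optimal LP solutions, consider those minimizing $\sum_\ell|\ell|x_\ell$. They form a nonempty face of the feasible polyhedron, so we may choose an extreme point $x$ among them.

Delete every link that is not contained in a support link. This preserves $\lambda$, closure under subpaths and the stated properties of $x$. It cannot decrease $\tau$, so we still have a counterexample. From now on, **every link is contained in a support link**.

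**Claim A.** The end edges of each support link are tight. In particular, every leaf edge is tight.

*Proof.* Suppose an end edge $e$ of a support link $\ell$ is not tight. Move a small amount of weight from $\ell$ to $\ell-e$, or discard that weight if $\ell=\{e\}$. Feasibility is preserved, contradicting the choice of $x$. ∎

**Claim B.** If $e$ has sides $A,A'$, then
$$\tau=\tau(A)+\tau(A')+1\qquad\text{and}\qquad\tau(A+e)=\tau(A)+1 .$$

*Proof.* If $\tau(E-e)=\tau$, minimality gives $\lambda\ge\lambda(E-e)\ge\beta(\tau)$, a contradiction. So $E-e$ can be covered by $\tau-1$ links. None of them contains $e$, so each lies within one side. This gives $\tau(A)+\tau(A')\le\tau-1$. Both equalities now follow from
$$\tau\le\tau(A+e)+\tau(A')\le\tau(A)+1+\tau(A').\qquad∎$$

For a non-leaf vertex $v$, a *branch at $v$* consists of an edge $f$ at $v$, called its *first edge*, together with the side of $f$ away from $v$. Claim B says that every branch $B$ satisfies

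$$\tau(B-f)=\tau(B)-1. \tag{7}$$

Let $G_v$ be the graph whose vertices are the edges of $T$ at $v$. Two of them are adjacent if some link contains both.

**Claim C.** No vertex of $T$ has degree two. If $v$ has degree three, then $G_v$ is a triangle. If $v$ has degree at least four, then $G_v$ has two disjoint edges.

*Proof.* First, $G_v$ is connected. Otherwise $E$ splits into nonempty sets $E_1,E_2$ such that no link meets both. Both $\tau$ and $\lambda$ are additive over this split. Since $\beta(k)\ge(5k+2)/8$ for all $k\ge1$, minimality gives $\lambda\ge(5\tau+4)/8$, a contradiction.

Second, $G_v-e$ has an edge for every vertex $e$ of $G_v$. Suppose not. Let $B_1,\dots,B_r$ be the branches at $v$ that do not contain $e$, and let $A$ be their union. No link meets two of them, so $\tau(A)=\sum_i\tau(B_i)$. By connectivity, some link contains $e$ and the first edge of some $B_i$. Using this link and (7), we get $\tau(A+e)\le\tau(A)$, contrary to Claim B.

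These two properties exclude degree two and force a triangle in degree three. A connected graph on at least four vertices without two disjoint edges is a star, which the second property excludes. ∎

**Claim D.** A branch $B$ containing $n(B)$ leaf edges satisfies $\tau(B)\le n(B)$.

*Proof.* We use induction, the case of a single edge being clear. Otherwise, let $f$ be the first edge of $B$. The set $B-f$ is a union of branches $B_i$ at the other endpoint of $f$. As shown in Claim C, some link contains the first edges of two of them. By (7),
$$\tau(B)=1+\tau(B-f)\le\sum_i\tau(B_i)\le n(B).\qquad∎$$

Let $n$ be the number of leaf edges of $T$. Choose a link through two edges at a non-leaf vertex, and cover what remains of each branch at that vertex separately. By (7) and Claim D,

$$\tau\le n-1. \tag{8}$$

If some vertex has degree at least four, the two disjoint edges from Claim C give $\tau\le n-2$ in the same way.

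**Claim E.** $\tau\ge5$.

*Proof.* Suppose $\tau\in\{3,4\}$. By (1), $n<(5\tau+3)/4$. Together with (8), this gives $n=\tau+1$. Hence every non-leaf vertex has degree three.

Consider a non-leaf edge $e=uv$. Let $a,b$ be the other edges at $u$, and $c,d$ the other edges at $v$. Form a bipartite graph between $\{a,b\}$ and $\{c,d\}$, joining two edges when some link contains both.

A perfect matching in this graph would give two links covering $a,b,c,d,e$. Then (7) and Claim D would give $\tau\le n-2$. So there is no perfect matching, and this four-vertex graph has an isolated vertex. Choose the names so that $b$ is isolated, and orient $e$ from $u$ to $v$.

Every link containing $b$ and $e$ ends at $v$. Such a link exists because $G_u$ is a triangle, and it is contained in a support link. So $e$ is tight by Claim A. Since $e$ was an arbitrary non-leaf edge, all edges of $T$ are tight.

Let $y_e$ be the weight of the links containing $b$ and $e$. For a vertex $w$, let $\mu_w$ be the weight of the links ending at $w$. Comparing the contribution of each link to the two sides gives

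$$1=x(b)+x(e)-x(a)\le 2y_e+\mu_u. \tag{9}$$

Also, $\mu_v$ is at least the sum of $y_e$ over the edges oriented into $v$. Let $\mu$ be the sum of $\mu_w$ over all non-leaf vertices. Counting endpoints gives $2\lambda=n+\mu$.

If $n=4$, there is one non-leaf edge, and (9) gives $\mu\ge\frac12$. Then $\lambda\ge\frac94=\beta(3)$, a contradiction.

If $n=5$, the non-leaf vertices form a path $u,v,w$. Up to symmetry there are three orientations.

* For $u\to v\leftarrow w$, we get $\mu_u+2\mu_v+\mu_w\ge2$, so $\mu\ge1$.
* For $u\leftarrow v\to w$, we get $\mu_v+2\mu_u\ge1$ and $\mu_v+2\mu_w\ge1$, so $\mu\ge1$.
* For $u\to v\to w$, we get $\mu_u+2\mu_v\ge1$ and $\mu_v+2\mu_w\ge1$. Adding these with coefficients $\frac14$ and $\frac12$ gives $\mu\ge\frac34$.

In every case $\lambda\ge\frac{23}8=\beta(4)$, a contradiction. ∎

**Claim F.** Every tight edge is a leaf edge or the top edge of a stem.

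*Proof.* Let $e$ be a tight edge with nonempty sides $A,A'$. Put $k=\tau(A+e)$ and $k'=\tau(A'+e)$. By Claim B, $k,k'\ge2$ and $k+k'=\tau+1$. If $k,k'\ge3$, then (2) and minimality give
$$\lambda\ge\beta(k)+\beta(k')-1=\frac{5(\tau+1)+6}{8}-1=\beta(\tau),$$
a contradiction.

So we may assume $k=2$. Then $\tau(A)=1$, so $A$ is a path and is itself a link. Since $T$ has no vertex of degree two, $A$ consists of two leaf edges at an endpoint of $e$. ∎

By (8) and Claim E, $T$ has at least six edges. By Claim F, Lemma 5 applies.

If it gives a cover, then $\lambda\ge\frac34\tau\ge\beta(\tau)$, since $\tau\ge3$.

Otherwise it gives a reduction $I'$ of cost $j\le2$. Then $\tau(I')\ge\tau-j\ge3$, and minimality gives
$$\lambda\ge\lambda(I')+\tfrac58j\ge\beta(\tau-j)+\tfrac58j=\beta(\tau).$$

Both outcomes are contradictions. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

The proof above uses optimal covers of large subinstances. The algorithm computes optimal covers only when they have bounded size.

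Let $0<\varepsilon\le1$, put $K=1+2/\varepsilon$, and define the increasing function
$$h(z)=\tfrac85z+\varepsilon\max\{0,z-K\}.$$
We give a recursive algorithm and prove, by induction on the number of edges, that it returns a cover of size at most $h(\lambda)\le(\frac85+\varepsilon)\lambda$.

Whenever the algorithm finds a reduction of cost $j$, it solves the reduced instance recursively and converts the answer. This meets the bound, since $j+h(\lambda-\frac58j)\le h(\lambda)$.

If $T$ has at most five edges, solve the instance exactly; Theorem 1 gives the bound. Otherwise compute an optimal extreme point $x$. If Lemma 5 applies, use its cover or its reduction.

In the remaining case, some tight edge $e$ is neither a leaf edge nor the top edge of a stem. Its sides $A,A'$ are nonempty. Name them so that $x[A]\le x[A']$.

**Case 1: $x[A]\ge K$.** Solve the restrictions to $A+e$ and to $A'$ recursively, and return the union of the two covers. By (2), its size is at most
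$$h(x[A]+1)+h(x[A']+1)=h(\lambda)+\tfrac85+\varepsilon-\varepsilon K\le h(\lambda).$$

**Case 2: $x[A]<K$.** By (2) and Theorem 1,
$$\tau(A)\le\tau(A+e)\le\tfrac85(K+1).$$
Compute optimal covers of $A$ and $A+e$ by enumeration. One of the following three subcases holds.

*(a) $\tau(A+e)=\tau(A)$.* Contracting $e$ is a reduction of cost 0. Indeed, if a cover of $E-e$ misses $e$, then at least $\tau(A)$ of its links lie within $A$. Replace those links by the optimal cover of $A+e$.

*(b) $\tau(A+e)=\tau(A)+1\ge3$.* By (2) and Theorem 1,
$$x[A]\ge\beta(\tau(A)+1)-1=\tfrac58\tau(A).$$
So buying the optimal cover of $A$ is a reduction.

*(c) $\tau(A)=1$ and $\tau(A+e)=2$.* Here $A$ is a path and a link. If $A+e$ is also a path, no link contains both of its end edges. Then $x[A]\ge1$, and we buy the link $A$.

Otherwise $e$ is attached at an interior vertex of the path $A$. Let $a,b$ be the end edges of $A$. Since $e$ is not the top edge of a stem, $A\ne\{a,b\}$. We claim that contracting $A\setminus\{a,b\}$ is a reduction of cost 0.

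Take a set of original links covering all uncontracted edges. If one of them lies within $A$, replace it by $A$. If none does, the links covering $a$ and $b$ both contain $e$, so together they already cover $A$. This proves the claim.

**Running time.** Each recursive step makes either one call on fewer edges, or two calls on the nonempty parts of a partition of the edge set. There are therefore $O(|E|)$ calls. Each instance has $O(|E|^2)$ distinct links. Each call solves one LP and enumerates link sets of size $O(1/\varepsilon)$. The total time is $|E|^{O(1/\varepsilon)}$. ∎

## 6. What remains open

The lower bound 3/2 also holds for the LP of [KN]. We verify this on an example of the type introduced in [CKKK].

Take a path $v_1,\dots,v_{k+2}$ rooted at $v_1$, with $k\ge3$, and attach a leaf $u_i$ to each $v_i$. The links are

* $p_i=u_iu_{i+1}$ for $1\le i<k$,
* $z_i=u_iv_{i+2}$ for $1\le i\le k$,
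* their subpaths, and all single edges.

Give every $p_i$ and $z_i$ weight $\frac13$. All but seven edges are then tight. Raise those seven to weight exactly one using single-edge links. The total weight is at most $\frac23k+7$.

This solution satisfies the three additional families of constraints in [KN]. Every leaf has fractional degree one. The links touching any $q\ge1$ leaves have weight at least $q-\frac{q-1}3\ge\frac{q+1}2$. Finally, no leaf-to-leaf link creates a new non-root leaf when contracted, so there are no twin-link constraints.

Now take an integral cover, which we may assume uses only maximal links. It contains $p_1$ or $z_1$. If it contains neither of $p_i,z_i$ for some $2\le i\le k$, then it needs $p_{i-1}$ to cover $u_iv_i$ and $z_{i-1}$ to cover $v_iv_{i+1}$. Hence $\tau\ge k$.

The gaps of the cut LP and of the LP of [KN] therefore both lie in $[\frac32,\frac85]$. Their exact values remain open.
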